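\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\gam}{\varGamma}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfD}{\mathsf D}
\newcommand{\mcV}{\mathcal V}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\mcH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
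\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\kos}[2]{{#1/\!\!/#2}}

\title[Existence of support]{Existence of support for triangulated categories\\ over non-noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benson, Iyengar, and Krause proved that a compactly generated triangulated category with an action of a noetherian ring has a unique support satisfying four axioms. We replace the noetherian hypothesis by a weaker condition on the spectrum, and prove that this condition is optimal among spectral spaces without uncountable well-ordered chains. For derived categories we determine, with no restriction, the spectral spaces over which a support always exists. For a single ring without dense chains of primes, existence of a support on the derived category is shown to be equivalent to an elementary property of colon ideals. Every spectral space with a dense chain is the spectrum of a ring whose derived category has no support.
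\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A theory of support attaches a set of prime ideals to each object of a category, so that questions about objects become questions about a spectrum. Benson, Iyengar, and Krause~\cite{BIK} showed that, for a triangulated category with an action of a noetherian ring, exactly one such theory obeys four simple rules. The purpose of this article is to find out how far their theorem extends beyond noetherian rings when the rules are left unchanged.

Let $R$ be a graded-commutative ring and $\spec R$ its space of homogeneous primes. Let $\sfT$ be a compactly generated triangulated category which is \emph{$R$-linear}, that is, equipped with a homomorphism from $R$ to its graded center. For objects $C$ and $X$ put $H^*_C(X)=\Hom^*_\sfT(C,X)$, and set
\[
\Supp X=\{\fp\in\spec R\mid H^*_C(X)_\fp\ne0\text{ for some compact }C\}\,.
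\]
Write $\cl$ for closure under specialization. A \emph{support} on $\sfT$ is an assignment $X\mapsto\sigma(X)\subseteq\spec R$ subject to the following axioms.
\begin{enumerate}[\quad\rm(1)]
\item \emph{Cohomology:} $\cl\sigma(X)=\Supp X$.
\item \emph{Orthogonality:} If $\cl\sigma(X)$ and $\sigma(Y)$ are disjoint, then $\Hom_\sfT(X,Y)=0$.
\item \emph{Exactness:} If $W\to X\to Y\to$ is exact, then $\sigma(X)\subseteq\sigma(W)\cup\sigma(Y)$.
\item \emph{Separation:} Given $X$ and a specialization closed set $\mcV$, some exact triangle $X'\to X\to X''\to$ has $\sigma(X')\subseteq\mcV$ and $\sigma(X'')\cap\mcV=\varnothing$.
\end{enumerate}
For noetherian $R$ these are the axioms of \cite[Theorems 1 and 5.15]{BIK}, in view of \cite[Lemmas 2.2 and 4.2]{BIK}, and those theorems say that $\sfT$ has a unique support.

We order the points of a spectral space by specialization, which for a spectrum is inclusion of primes. A \emph{dense chain} is a subset ordered like $\mathbb Q$, and an \emph{$\omega_1$-chain} is one ordered like the first uncountable ordinal. Our main result is:

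\begin{itheorem}\label{i:main}
Let $S$ be a spectral space, and consider the following conditions.
\begin{enumerate}[\quad\rm(a)]
\item $S$ has no dense chain, and each point $p$ lies in a closed constructible subset all of whose points are comparable with $p$.
\item For every graded-commutative ring $R$ with $\spec R\cong S$, every compactly generated $R$-linear triangulated category has a unique support.
\item For every commutative ring $R$ with $\spec R\cong S$, the derived category $\sfD(R)$ has a support.
\end{enumerate}
One always has {\rm(a)}$\implies${\rm(b)}$\implies${\rm(c)}. When $S$ has no $\omega_1$-chain, the three conditions are equivalent.
\end{itheorem}

The equivalence applies to the spectrum of any countably generated algebra over a noetherian ring. It also applies to any space of finite dimension, and there the conditions hold precisely when $S$ is noetherian. In infinite dimension (a) is weaker. For example, it holds for a valuation ring with primes $\fp_0\subset\fp_1\subset\cdots\subset\fm=\bigcup_n\fp_n$, where no finitely generated ideal cuts out the closed point.

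The restriction on chains disappears for categories that are \emph{tensored over $R$}, meaning that the action of $R$ comes from one of $\sfD(R)$. The derived category of any differential graded $R$-algebra is of this kind; see Section~\ref{se:colon}.

\begin{itheorem}\label{i:spaces}
For any spectral space $S$ the following conditions are equivalent.
\begin{enumerate}[\quad\rm(a)]
\item $S$ is scattered in the constructible topology, and if a sequence $(q_n)$ converges in that topology to a specialization of a point $p$, then almost all $q_n$ are comparable with $p$.
\item For every graded-commutative ring $R$ with $\spec R\cong S$, every compactly generated triangulated category tensored over $R$ has a unique support.
\item For every commutative ring $R$ with $\spec R\cong S$, the category $\sfD(R)$ has a support.
\end{enumerate}
\end{itheorem}

For an individual ring the answer depends on more than the spectrum; see Example~\ref{ex:axes}. It is given by the next result.

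\begin{itheorem}\label{i:rings}
For a graded-commutative ring $R$ with no dense chain of primes the following conditions are equivalent.
\begin{enumerate}[\quad\rm(a)]
\item Each prime minimal over an ideal $I$ equals $\sqrt{(I:s)}$ for some $s\in R$.
\item Every compactly generated triangulated category tensored over $R$ has a unique support.
\item $\sfD(R)$ has a support.
\end{enumerate}
\end{itheorem}

The hypotheses on chains cannot be deleted from Theorems~\ref{i:main} and \ref{i:rings}; see Example~\ref{ex:long} and Remark~\ref{rem:dense}. Two questions are left open. We do not know whether (b) implies (a) in Theorem~\ref{i:main} for spaces with $\omega_1$-chains, and we have no ideal-theoretic criterion for an individual ring with a dense chain of primes.

Earlier work beyond the noetherian case mostly relies on the finite localizations attached to Thomason subsets, as in Balmer and Favi~\cite{BF} and Stevenson~\cite{St}. Closest to this article are the papers of W.~Sanders~\cite{Sa} and Zou~\cite{Zo}. Sanders treats tensor triangulated categories, with orthogonality and separation required only for Thomason subsets. His support detects zero objects when the Hochster dual of the spectrum is weakly scattered, and in $\sfD(R)$ when the primes satisfy the descending chain condition. Zou extends the constructions of \cite{BIK} to arbitrary rings and compares the result with the support of Sanders. Here the axioms are imposed for all specialization closed subsets, so localizations that do not preserve coproducts have to be controlled. Scattered constructible topologies also appear in the work of Balchin, G\'omez, and Stevenson~\cite{BGS}, who characterize the local-to-global principle for $\sfD(R)$ topologically. That is a different property: it fails for the first ring in Example~\ref{ex:axes}, where a support exists.

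Section~\ref{se:spaces} contains the topology we need. The existence results are proved in Sections~\ref{se:support} and \ref{se:colon}. In Section~\ref{se:rings} we adapt Hochster's construction~\cite{Ho} of rings with a given spectrum, and in Section~\ref{se:dense} we combine it with a self-similar complex to handle dense chains. The proofs of Theorems~\ref{i:main} and \ref{i:spaces} are completed in Section~\ref{se:range}.

\section{Spectral spaces}\label{se:spaces}

In this section $S$ is a spectral space. We write $x\le y$ when $y$ is in the closure of $x$. The constructible topology is compact and Hausdorff, and the sets $\{y\mid y\le x\}$ and $\{y\mid y\ge x\}$ are closed in it. Limits, cluster points, and isolated points always refer to this topology. So does the word \emph{scattered}, which means that each nonempty constructibly closed subset has an isolated point. Otherwise, open and closed refer to the spectral topology.

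We consider three conditions.
\begin{enumerate}[\quad(F)]
\item[(F)] Each point $p$ lies in a closed constructible set of points comparable with $p$.
\item[(N)] Each point $p$ lies in a constructible set of points comparable with $p$.
\item[(L)] If $q_n\to q$ and $p\le q$, then almost all $q_n$ are comparable with $p$.
\end{enumerate}
Evidently (F) implies (N) and (L). The first lemma is standard.

\begin{lemma}\label{le:scattered}
Assume $S$ is scattered.
\begin{enumerate}[\quad\rm(1)]
\item Every sequence in $S$ has a convergent subsequence.
\item There is no family of nonempty constructible sets $W_w$, indexed by the finite binary words, such that $W_{w0}$ and $W_{w1}$ are always disjoint subsets of $W_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a constructible set containing exactly one cluster point. The terms lying in that set converge.

(2) Otherwise, by compactness and Zorn's lemma, there is a minimal constructibly closed set $K$ meeting every $W_w$. It meets each $W_w$ in at least two points, so removing an isolated point of $K$ contradicts minimality.
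\end{proof}

\begin{lemma}\label{le:N}
If $S$ satisfies {\rm(N)} and has no dense chain, then $S$ is scattered.
\end{lemma}

\begin{proof}
Suppose $K\ne\varnothing$ is constructibly closed and has no isolated point. A \emph{piece} is a nonempty intersection of $K$ with a constructible set.

Suppose some piece is totally ordered. Each of its intervals $(x,y)$ is relatively open in the constructible topology, hence empty or infinite. Thus every nonempty interval can be cut at a point into two nonempty intervals. Pieces are infinite, so there is a nonempty interval, and repeated cutting produces a dense chain. This is excluded, so every piece contains two incomparable points.

Set $K_0=K$. Given a piece $K_n$, choose incomparable points $x,q_n\in K_n$, and quasi-compact open sets $e,e'$ with $x\in e\setminus e'$ and $q_n\in e'\setminus e$. No point of the piece $K_{n+1}=K_n\cap(e\setminus e')$ is comparable with $q_n$. A cluster point of $(q_n)$ lies in every $K_n$, so it is comparable with no $q_n$. This contradicts (N).
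\end{proof}

\begin{lemma}\label{le:L}
Assume $S$ is scattered and satisfies {\rm(L)}.
\begin{enumerate}[\quad\rm(1)]
\item If $V_0\supseteq V_1\supseteq\cdots$ are closed sets and $q_n\in V_n\setminus V_{n+1}$, then $(q_n)$ has a strictly increasing subsequence.
\item If $S$ has no $\omega_1$-chain, then it satisfies {\rm(F)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Passing to a subsequence, assume $q_n\to q$. As $q$ lies in every $V_n$, one has $q\not\le q_n$. So (L), with $p=q$, gives $q_n<q$ for almost all $n$. For such an $n$, apply (L) with $p=q_n$. Since $q_m\not\le q_n$ for $m>n$, one gets $q_n<q_m$ for almost all $m$.

(2) Fix $p$ and let $B$ be the set of points incomparable with $p$. If an increasing sequence in $B$ converges to $q$, then $q$ is an upper bound for it, so $q\not\le p$. Moreover $q\not\ge p$ by (L). With Lemma~\ref{le:scattered}(1) it follows that nonempty countable chains in $B$ have upper bounds in $B$. As there is no $\omega_1$-chain, each element of $B$ lies below a maximal element of $B$.

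Suppose (F) fails at $p$. Then every closed constructible set containing $p$ meets $B$, and hence contains a maximal element of $B$. Starting with $V_0=S$, choose such an element $q_n\in V_n$, and then a closed constructible set $V_{n+1}\subseteq V_n$ that contains $p$ but not $q_n$. Now (1) contradicts the maximality of the $q_n$.
\end{proof}

\section{Support}\label{se:support}

Let $R$ be a graded-commutative ring and $\sfT$ a compactly generated $R$-linear triangulated category. Elements, ideals, and modules are homogeneous, and $\mcV(\fa)$ is the set of primes containing $\fa$. The closed constructible subsets of $\spec R$ are the sets $\mcV(\fa)$ with $\fa$ finitely generated. The following result is proved at the end of this section.

\begin{theorem}\label{thm:existence}
If $\spec R$ satisfies {\rm(F)} and has no dense chain, then $\sfT$ has a unique support.
\end{theorem}

\subsection*{Localization}
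For $\mcV$ specialization closed, let $\sfT_\mcV$ consist of the objects $X$ with $\Supp X\subseteq\mcV$. Its right orthogonal $\sfT_\mcV^\perp$ is thick and closed under products. The objects all of whose suspensions are annihilated by a given coproduct preserving cohomological functor form the kernel of a localization functor \cite[Proposition 3.6]{BIK}. Hence there are functorial exact triangles
\[
\gam_\mcV X\longrightarrow X\longrightarrow L_\mcV X\longrightarrow
\qquad\text{with }\gam_\mcV X\in\sfT_\mcV\text{ and }L_\mcV X\in\sfT_\mcV^\perp\,.
\]
This needs no hypothesis on $R$, as noted in \cite[\S4]{Zo}. By their universal properties, the exact functors $\gam_\mcV$ and $L_\mcV$ are $R$-linear.

We say that $r\in R$ is \emph{invertible}, respectively \emph{torsion}, on $X$ if it acts bijectively, respectively locally nilpotently, on $H^*_C(X)$ for all compact $C$. The latter means $\Supp X\subseteq\mcV(r)$. The cone of $r$ on $X$ is denoted $\kos Xr$, and $\kos X\fa$ is an iterated cone on a finite list of generators of $\fa$. Each of these generators is torsion on $\kos X\fa$.

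Let $\Phi\subseteq R$ be multiplicatively closed and $\mcZ$ the set of primes meeting $\Phi$. Then
\[
H^*_C(L_\mcZ X)\cong\Phi^{-1}H^*_C(X)\quad\text{for $C$ compact}\,;
\]
compare \cite[Theorem 4.7]{BIK}. Indeed, localize away from the compact objects $\kos Cs$ with $C$ compact and $s\in\Phi$. In the resulting triangle $X'\to X\to X''\to$ the cohomology of $X'$ is $\Phi$-torsion, and $\Phi$ acts invertibly on that of $X''$. So $H^*_C(X'')\cong\Phi^{-1}H^*_C(X)$, and this localization has kernel $\sfT_\mcZ$.

In this way one gets $X[1/r]=L_{\mcV(r)}X$ and $X_\fp=L_{\mcZ(\fp)}X$, where $\mcZ(\fp)=\{\fq\mid\fq\not\subseteq\fp\}$. We call $X$ \emph{$\fp$-local} when $X\cong X_\fp$. Since $\mcV(\fp)\subseteq\mcV(r)$ for $r\in\fp$, one has:
\begin{equation}\label{eq:perp}
\text{if some $r\in\fp$ is invertible on $X$, then $X\in\sfT_{\mcV(\fp)}^\perp$\,.}
\end{equation}
Now define
\[
\gam_\fp X=\gam_{\mcV(\fp)}(X_\fp)\qquad\text{and}\qquad\supp X=\{\fp\mid\gam_\fp X\ne0\}\,.
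\]
The order of the two functors matters; see Remark~\ref{rem:commute}.

\subsection*{Uniqueness}
The argument for uniqueness is essentially that of \cite[Theorem 5.15]{BIK}.

\begin{proposition}\label{pr:unique}
If $\sigma$ is a support on $\sfT$, then $\sigma=\supp$. Moreover, for $\mcV$ specialization closed, $X$ is in $\sfT_\mcV^\perp$ if and only if $\sigma(X)\cap\mcV=\varnothing$, and in that case each $X_\fp$ is in $\sfT_\mcV^\perp$.
\end{proposition}

\begin{proof}
By axiom (1), $\sigma(X)\subseteq\mcV$ if and only if $X\in\sfT_\mcV$. In particular, $\sigma(X)$ is empty exactly when $X=0$. If $\sigma(X)\cap\mcV=\varnothing$, then $X\in\sfT^\perp_\mcV$ by (2). Conversely, if $X\in\sfT_\mcV^\perp$, then the object $X'$ in (4) lies in $\sfT_\mcV\cap\sfT_\mcV^\perp=0$. Hence $\sigma(X)\subseteq\sigma(X'')$ is disjoint from $\mcV$.

Applying (3) to the localization triangle and its rotations now gives
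\[
\sigma(\gam_\mcV X)=\sigma(X)\cap\mcV\quad\text{and}\quad\sigma(L_\mcV X)=\sigma(X)\setminus\mcV\,.
\]
Thus $\sigma(X_\fp)\subseteq\sigma(X)$ and $\sigma(\gam_\fp X)=\sigma(X)\cap\{\fp\}$, which yields the remaining assertions.
\end{proof}

\subsection*{Existence}
Two properties suffice for $\supp$ to satisfy the axioms.

\begin{proposition}\label{pr:criterion}
The category $\sfT$ has a support if the following hold for each $X$.
\begin{enumerate}[\quad\rm(A)]
\item For each prime $\fp$, if $X\in\sfT_{\mcV(\fp)}^\perp$, then $\gam_\fp X=0$.
\item If $\supp X=\varnothing$, then $X=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly $\supp$ satisfies (3), and $\supp X\subseteq\Supp X$. If $X_\fq\ne0$, then $\gam_\fp(X_\fq)\ne0$ for some $\fp$, by (B). From \eqref{eq:perp} one gets $\fp\subseteq\fq$, so $\gam_\fp X\ne0$. This proves (1).

For $\fp\in\mcV$ and any $Y$, property (A) gives $\gam_\fp L_\mcV Y=0$. Thus the localization triangle satisfies (4), and $\supp\gam_\mcV Y=\mcV\cap\supp Y$. In the situation of (2), take $\mcV=\Supp X$. Then $\gam_\mcV Y=0$ by (B), and so $\Hom_\sfT(X,Y)=0$.
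\end{proof}

\begin{proposition}\label{pr:detection}
If $\spec R$ is scattered, then {\rm(B)} holds.
\end{proposition}

\begin{proof}
Suppose $X\ne0$ and $\supp X=\varnothing$. If each element of $R$ were invertible or torsion on $X$, the torsion elements would form a prime $\fp$ with $\gam_\fp X\cong X$. So some $r$ is neither, and then $X[1/r]$ and $\gam_{\mcV(r)}X$ are nonzero. The object $\gam_\fp(X[1/r])$ equals $\gam_\fp X$ when $r\notin\fp$, and is zero by \eqref{eq:perp} when $r\in\fp$. Hence $X[1/r]$ has empty support, and so does $\gam_{\mcV(r)}X$. Elements that are invertible, or torsion, on $X$ remain so on these two objects.

Iteration gives nonzero objects $X_w$ and elements $r_w$, indexed by binary words, with $X_{w0}=X_w[1/r_w]$ and $X_{w1}=\gam_{\mcV(r_w)}X_w$. Starting from $\spec R$, define
\[
W_{w0}=W_w\setminus\mcV(r_w)\quad\text{and}\quad W_{w1}=W_w\cap\mcV(r_w)\,.
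\]
Then $W_w=\mcV(\fa)\setminus\mcV(s)$, where the generators of $\fa$ are torsion on $X_w$ and $s$ is invertible on $X_w$. The annihilator of a nonzero cohomology class of $X_w$ contains no power of $s$. It therefore lies in a prime not containing $s$, and such a prime belongs to $W_w$. This contradicts Lemma~\ref{le:scattered}(2).
\end{proof}

\begin{lemma}\label{le:koszul}
If $\fa\subseteq\fp$ is finitely generated and $\gam_\fp(\kos X\fa)=0$, then $\gam_\fp X=0$.
\end{lemma}

\begin{proof}
By induction assume $\fa=(r)$. Then $r$ is both invertible and torsion on $\gam_\fp X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Lemma~\ref{le:N} and the preceding propositions, it remains to verify (A). Let $X\in\sfT^\perp_{\mcV(\fp)}$. By (F) there is a finitely generated ideal $\fa\subseteq\fp$ with $\mcV(\fa)\cap\mcZ(\fp)\subseteq\mcV(\fp)$. The object $Y=\kos X\fa$ lies in $\sfT^\perp_{\mcV(\fp)}$, and both $Y$ and $Y_\fp$ lie in $\sfT_{\mcV(\fa)}$. Therefore
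\[
\Supp\gam_{\mcZ(\fp)}Y\subseteq\mcV(\fa)\cap\mcZ(\fp)\subseteq\mcV(\fp)\,.
\]
So the counit $\gam_{\mcZ(\fp)}Y\to Y$ is zero, which forces $\gam_{\mcZ(\fp)}Y=0$. Thus $Y_\fp\cong Y$ and $\gam_\fp Y=0$. Now apply Lemma~\ref{le:koszul}.
\end{proof}

\section{Colon ideals}\label{se:colon}

Let $\sfD(R)$ be the derived category of differential graded modules over $R$, where $R$ has zero differential. A compactly generated $R$-linear category $\sfT$ is \emph{tensored over $R$} if there is a functor $\otimes\colon\sfD(R)\times\sfT\to\sfT$, exact in each variable and preserving coproducts in the first, such that $R\otimes X\cong X$ and multiplication by $r$ on $M$ induces multiplication by $r$ on $M\otimes X$. Then $M\otimes X$ is in the localizing subcategory generated by $X$, so $\Supp(M\otimes X)\subseteq\Supp X$.

We compare two conditions on $R$.
\begin{enumerate}[\quad(Z)]
\item[(Z)] Each prime minimal over an ideal $I$ equals $\sqrt{(I:s)}$ for some $s$.
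\item[(C)] For each prime $\fp$ there are a finitely generated ideal $\fb\subseteq\fp$ and an element $s\notin\fp$ such that all primes containing $(\fb:s)$ are comparable with $\fp$.
\end{enumerate}
Condition (Z) says that weakly associated primes are associated in the sense of Zariski and Samuel. It is a radical variant of condition (L1) in \cite[Chapter 4, Exercise 17]{AM}. Condition (C) implies (N), because $\mcV(\fb)\setminus\mcV(s)\subseteq\mcV(\fb:s)$.

\begin{proposition}\label{pr:Z}
If $\sfD(R)$ has a support, then $R$ satisfies {\rm(Z)}.
\end{proposition}

\begin{proof}
Set $\sfT=\sfD(R)$. Let $\fp$ be minimal over $I$, put $M=R/I$, and let $N$ be the largest submodule of $M$ with $\Supp N\subseteq\mcV(\fp)$. The injective hull $J$ of $M/N$ has no nonzero submodule supported in $\mcV(\fp)$. Since $\Hom_\sfT(Y,J)=\Hom_R(H^*Y,J)$, the object $J$ is in $\sfT^\perp_{\mcV(\fp)}$. So is $J_\fp$, by Proposition~\ref{pr:unique}.

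Minimality of $\fp$ gives $M_\fp\in\sfT_{\mcV(\fp)}$. Hence the map $M_\fp\twoheadrightarrow(M/N)_\fp\subseteq J_\fp$ is zero. Thus the class of some $s\notin\fp$ lies in $N$, which says $\fp\subseteq\sqrt{(I:s)}$. The reverse inclusion holds because $s\notin\fp$.
\end{proof}

\begin{remark}\label{rem:commute}
When (Z) fails, this proof yields $\fp$ and $J$ with $\gam_{\mcV(\fp)}J=0$ and $\gam_{\mcV(\fp)}(J_\fp)\ne0$. So the composition rules of \cite[Proposition 6.1]{BIK}, stated for general rings in \cite[\S4]{Zo}, need not hold for subsets that are not Thomason. We do not use them.
\end{remark}

\begin{proposition}\label{pr:C}
The ring $R$ satisfies {\rm(C)} in each of the following cases:
\begin{enumerate}[\quad\rm(1)]
\item $R$ satisfies {\rm(Z)};
\item $\spec R$ is scattered and satisfies {\rm(L)}.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose (C) fails at $\fp_0$. Set $\fb_0=0$ and $s_0=1$. Given a finitely generated $\fb_n\subseteq\fp_0$ and $s_n\notin\fp_0$, choose a prime $\fq_n\supseteq(\fb_n:s_n)$ incomparable with $\fp_0$. Pick $x\in\fp_0\setminus\fq_n$ and $t\in\fq_n\setminus\fp_0$, and set $\fb_{n+1}=\fb_n+(x)$ and $s_{n+1}=s_n^2t$. Then
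\begin{equation}\label{eq:bad}
(\fb_n:s_n)\subseteq\fq_n\,,\qquad\fb_{n+1}\not\subseteq\fq_n\,,\qquad s_{n+1}\in s_n^2\fq_n\,.
\end{equation}
Note that any product of the $s_i$, with repetitions allowed, divides some $s_k$.

(1) Let $I_n$ be the contraction to $R$ of $(\fb_n+(s_{n+1}))R_{\fq_n}$, and put $I=\bigcap_nI_n$. If $s_n$ were in $I_n$, there would be $u\notin\fq_n$ and $v\in\fq_n$ with $(u-v)s_n\in\fb_n$, contrary to \eqref{eq:bad}. So $I$ contains no $s_k$, and hence some prime $\fp$ minimal over $I$ contains no $s_k$.

One has $\fb_k\subseteq I_n$ for $n\ge k$ and $s_k\in I_n$ for $n<k$, so $s_k\fb_k\subseteq I$. Thus $\fp$ contains each $\fb_k$, and so lies in no $\fq_n$. Write $\fp=\sqrt{(I:s)}$. Then $(I:s)\not\subseteq\fq_n$, so $s\in I_n$, for every $n$. This gives $(I:s)=R$, which is absurd.

(2) Let $\fq$ be the limit of a subsequence of $(\fq_n)$. For $n\ge k$ one has $(\fb_k:s_k)\subseteq(\fb_n:s_n)\subseteq\fq_n$, so $(\fb_k:s_k)\subseteq\fq$. Hence $\bigcup_k\fb_k$ is disjoint from the multiplicative set generated by the $s_k$ and the elements outside $\fq$. So some prime $\fp\subseteq\fq$ contains every $\fb_k$ and no $s_k$. By \eqref{eq:bad} it is comparable with no $\fq_n$, contradicting (L).
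\end{proof}

\begin{proposition}\label{pr:tensored}
If $R$ satisfies {\rm(C)} and $\spec R$ is scattered, then every $\sfT$ tensored over $R$ has a unique support.
\end{proposition}

\begin{proof}
By Propositions~\ref{pr:unique}--\ref{pr:detection} it suffices to verify (A). Set $\mcV=\mcV(\fp)$, let $X\in\sfT_\mcV^\perp$, and take $\fb$ and $s$ as in (C). The condition on them is that $s\in\fb R_\fq$ for each $\fq$ incomparable with $\fp$. Replacing the generators of $\fb$ by their squares, and $s$ by a high power, we may assume that all these elements have even degree.

Put $Y=\gam_{\mcZ(\fp)}X$, and let $M$ be a module annihilated by $\fb$. Multiplication by $s$ on $M\otimes Y$ factors, up to a shift, through $sM\otimes Y$. As $(\fb:s)$ annihilates $sM$, one has
\[
\Supp(sM\otimes Y)\subseteq\mcV(\fb:s)\cap\mcZ(\fp)\subseteq\mcV\,.
\]
So $s$ acts as zero on $L_\mcV(M\otimes Y)$, and this object vanishes upon localization at $\fp$.

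Let $K$ be the Koszul complex on the generators of $\fb$. It is a finite extension of shifts of its homology modules, which are annihilated by $\fb$. Hence $(L_\mcV(K\otimes Y))_\fp=0$. Since $K\otimes X$ is in $\sfT^\perp_\mcV$, there is an exact triangle
\[
L_\mcV(K\otimes Y)\longrightarrow K\otimes X\longrightarrow L_\mcV(K\otimes X_\fp)\longrightarrow\,.
\]
The third term is $\fp$-local because $L_\mcV$ is $R$-linear. Localizing at $\fp$ gives $(K\otimes X)_\fp\cong L_\mcV(K\otimes X_\fp)$, so $\gam_\fp(K\otimes X)=0$. Lemma~\ref{le:koszul} yields $\gam_\fp X=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{i:rings}]
Condition (a) is (Z). It implies (C), by Proposition~\ref{pr:C}, and hence (N). So $\spec R$ is scattered by Lemma~\ref{le:N}, and Proposition~\ref{pr:tensored} gives (b). Clearly (b) implies (c), and (c) implies (a) by Proposition~\ref{pr:Z}.
\end{proof}

\section{Rings with prescribed spectrum}\label{se:rings}

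Hochster~\cite{Ho} proved that each spectral space $S$ is the spectrum of a ring; see \cite{Sc} for a recent proof. We need explicit rings, and give a variant of his construction. The use of indeterminates indexed by open sets, of monomial valuations, and of the fractions $r^N/s$ is taken from his paper.

Let $E$ be the set of quasi-compact open subsets of $S$. Consider the rational function fields
\[
F=\mathbb Q(t_e\mid e\in E)\quad\text{and}\quad F_x=\mathbb Q(t_e\mid x\in e)\quad\text{for }x\in S\,.
\]
For $x\le y$ define a field embedding $\phi_{xy}\colon F_x\to F(\!(z)\!)$ by $t_e\mapsto t_e$ if $y\in e$, and $t_e\mapsto t_ez$ otherwise. Let $\mcH$ be the ring of functions $r\colon S\to F$ that are locally constant for the constructible topology and satisfy
\[
r(x)\in F_x\quad\text{and}\quad\phi_{xy}(r(x))\in r(y)+zF[\![z]\!]\quad\text{for all }x\le y\,.
\]
Each $r\in\mcH$ takes finitely many values. The set $U(r)=\{x\mid r(x)\ne0\}$ is constructible and closed under generalization, so it belongs to $E$. For $e\in E$, the function $\tau_e$ equal to $t_e$ on $e$ and to $0$ elsewhere lies in $\mcH$, and $U(\tau_e)=e$.

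When $U(r)\subseteq U(s)$ and $N\ge1$, we regard $r^N/s$ as a function on $S$ that vanishes outside $U(r)$. A $\mathbb Q$-subalgebra $R\subseteq\mcH$ is \emph{full} if it contains every $\tau_e$, and if $r^N/s\in R$ for all large $N$ whenever $r,s\in R$ and $U(r)\subseteq U(s)$.

\begin{proposition}\label{pr:hochster}
The algebra $\mcH$ is full. For each full subalgebra $R$, the map $x\mapsto\{r\in R\mid r(x)=0\}$ is a homeomorphism $S\to\spec R$.
\end{proposition}

\begin{proof}
Let $U(r)\subseteq U(s)$, and let $N\ge1$ exceed the degrees of the numerators of the values of $s$. We check the defining condition for $r^N/s$ at $x\le y$. It is clear when $r(x)=0$ or $r(y)\ne0$. In the remaining case $\phi_{xy}(r(x))$ has order at least $1$ in $z$, and $\phi_{xy}(s(x))$ has order less than $N$. So $\phi_{xy}(r(x)^N/s(x))$ lies in $zF[\![z]\!]$, as required.

Now let $R$ be full and $\fp$ a prime of $R$. For $s_1,\dots,s_n\in\fp$, a general $\mathbb Q$-linear combination $s$ has $U(s)=\bigcup_iU(s_i)$, since only finitely many proper subspaces of $\mathbb Q^n$ must be avoided. By fullness, $U(r)\setminus\bigcup_iU(s_i)$ is therefore nonempty for each $r\notin\fp$. These constructible sets form a family closed under finite intersections, so they have a common point, and it maps to $\fp$. The map is thus surjective. It is injective because the sets $U(\tau_e)$ separate points. Finally, the preimages of the basic open sets of $\spec R$ are exactly the members of $E$.
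\end{proof}

For a full subalgebra we identify points of $S$ with prime ideals.

\section{Dense chains}\label{se:dense}

This section is devoted to the proof of the following result.

\begin{theorem}\label{thm:dense}
If a spectral space $S$ contains a dense chain, then there is a commutative ring $R$ with $\spec R\cong S$ such that $\sfD(R)$ has no support.
\end{theorem}

\begin{remark}\label{rem:dense}
Take for $S$ the spectrum of a valuation ring with a dense chain of primes. The resulting ring $R$ has totally ordered spectrum, so it satisfies (Z) with $s=1$. Thus Theorem~\ref{i:rings} needs its hypothesis on chains.
\end{remark}

\subsection*{A tree of intervals}
A \emph{node} is a finite sequence $\nu=(n_1,\dots,n_d)$ of positive integers, and its length is $|\nu|=d\ge0$. Write $\nu_i=(n_1,\dots,n_i)$ and $\nu n=(n_1,\dots,n_d,n)$. We write $\mu\succeq\nu$ when $\mu$ extends $\nu$.

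An increasing sequence in $S$ converges, since a member of $E$ contains all or only finitely many of its terms, and the limit is its supremum. Choose points $l_\nu<h_\nu$ of the dense chain recursively, so that
$l_\nu<l_{\nu1}<h_{\nu1}<l_{\nu2}<h_{\nu2}<\cdots<h_\nu$. With $p_\nu=\lim_nl_{\nu n}$ one has
\[
l_\nu<l_{\nu1}<p_{\nu1}<l_{\nu2}<p_{\nu2}<\cdots<p_\nu\,.
\]
Say that $e\in E$ \emph{splits} $\nu$ if $l_\nu\in e$ and $p_\nu\notin e$. If $e$ splits $\nu n$, then it splits $\nu$, and it splits no $\nu m$ with $m\ne n$. So the nodes split by $e$, if there are any, form a path starting at the empty node. Set $o=l_\varnothing$.

\subsection*{The ring}
Fix a node $\nu=(n_1,\dots,n_d)$. Put $y_i=l_{\nu_i}$ for $0\le i\le d$, and $y_{d+1}=p_\nu$. Define fields $F^{(d+1)}=F$ and $F^{(i)}=F^{(i+1)}(\!(z_i)\!)$, and an embedding $\theta_\nu\colon F_o\to F^{(0)}$ by
\[
\theta_\nu(t_e)=\begin{cases}t_ez_i&\text{if $y_i\in e$ and $y_{i+1}\notin e$,}\\ t_e&\text{if $p_\nu\in e$.}\end{cases}
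\]
On $F_{y_i}$ this is $\phi_{y_iy_{i+1}}$, with $z=z_i$, followed by an embedding $F\to F^{(i+1)}$ of the coefficients that agrees with $\theta_\nu$ on $F_{y_{i+1}}$. Hence each $r\in\mcH$ satisfies
\begin{equation}\label{eq:residue}
\theta_\nu(r(y_i))\in\theta_\nu(r(y_{i+1}))+z_iF^{(i+1)}[\![z_i]\!]\quad\text{for }0\le i\le d\,.
\end{equation}

Set $O^{(d)}=F[\![z_d]\!]$. For $i<d$, let $O^{(i)}\subseteq F^{(i+1)}[\![z_i]\!]$ be the subring of series whose coefficients in degrees less than $n_{i+1}$ lie in $O^{(i+1)}$. Put $O_\nu=O^{(0)}$. The truncation maps $O^{(i)}\to O^{(i+1)}[z_i]/(z_i^{n_{i+1}})$ combine to a homomorphism
\[
\pi_\nu\colon O_\nu\longrightarrow\Lambda_\nu[\![z_d]\!]\,,\quad\text{where}\quad
\Lambda_\nu=F[z_0,\dots,z_{d-1}]/(z_0^{n_1},\dots,z_{d-1}^{n_d})\,.
\]
Note that $\Lambda_{\nu n}=\Lambda_\nu[\![z_d]\!]/(z_d^n)$. The ring we use is
\[
R=\{r\in\mcH\mid\theta_\nu(r(o))\in O_\nu\text{ for every node }\nu\}\,.
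\]
It comes with homomorphisms $\psi_\nu\colon R\to\Lambda_\nu[\![z_d]\!]$, given by $\psi_\nu(r)=\pi_\nu\theta_\nu(r(o))$.

\begin{lemma}\label{le:full}
The subalgebra $R$ is full, so $\spec R\cong S$.
\end{lemma}

\begin{proof}
Each $\tau_e$ lies in $R$, because $O_\nu$ contains $F$ and the $z_i$. Let $r,s\in R$ with $U(r)\subseteq U(s)$. Since $\mcH$ is full, we may assume $r(o)\ne0$. Put $f_\nu=\theta_\nu(r(o))$ and $g_\nu=\theta_\nu(s(o))$. It suffices to find one $N$ such that $f_\nu^N/g_\nu\in O_\nu$ for all $\nu$; any larger $N$ then works too.

First fix $\nu$. For $i<d$, every nonzero ideal of $O^{(i)}$ contains a power of the ideal $z_i^{n_{i+1}}F^{(i+1)}[\![z_i]\!]$, which is the kernel of the truncation map. So the nonzero primes of $O^{(i)}$ are the preimages of the primes of $O^{(i+1)}$ under $z_i\mapsto0$. The primes of $O_\nu$ are thus the kernels of the maps that set $z_0,\dots,z_{i-1}$ successively to zero, for $0\le i\le d+1$. By \eqref{eq:residue}, the $i$th map sends $f_\nu$ to $\theta_\nu(r(y_i))$ and $g_\nu$ to $\theta_\nu(s(y_i))$. Hence each prime containing $g_\nu$ contains $f_\nu$, and a suitable $N$ exists for this $\nu$.

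We show that only finitely many different conditions on $N$ arise as $\nu$ varies. Let $E_0$ be a finite set of members of $E$ containing $o$, such that $r(o)$ and $s(o)$ involve only the $t_e$ with $e\in E_0$. Given $\nu$, let $i_1<\dots<i_m$ be the indices $i$ for which $\theta_\nu(t_e)=t_ez_i$ for some $e\in E_0$. Then $f_\nu$ and $g_\nu$ lie in $F(z_{i_1},\dots,z_{i_m})$. Up to an order preserving renaming of the variables, they result from one of finitely many substitutions.

Whether an element of this field lies in $O_\nu$ depends only on the numbers $n_{i+1}$ with $i\in\{i_1,\dots,i_{m-1}\}$. Indeed, an element of $F^{(i+1)}$ lies in $O^{(i)}$ exactly when it lies in $O^{(i+1)}$, and an element of $F(z_i)$ lies in $O^{(i)}$ exactly when it lies in $F[\![z_i]\!]$. For $i\in\{i_1,\dots,i_{m-1}\}$ pick $e,e'\in E_0$ with $\theta_\nu(t_e)=t_ez_i$ and $\theta_\nu(t_{e'})=t_{e'}z_{i_m}$. Then $e'$ splits $\nu_0,\dots,\nu_{i+1}$, while $e$ splits $\nu_0,\dots,\nu_i$ but not $\nu_{i+1}$. So $\nu_{i+1}$ is the first node on the path of $e'$ that is not split by $e$. Thus $n_{i+1}$ is determined by the pair $(e,e')$, and there are finitely many such pairs.
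\end{proof}

\begin{lemma}\label{le:psi}
Let $r\in R$ and let $\nu$ be a node of length $d$.
\begin{enumerate}[\quad\rm(1)]
\item $\psi_\nu(r)$ is a unit if and only if $r(p_\nu)\ne0$. It is nilpotent if $r(l_\nu)=0$, and otherwise it is a unit in $\Lambda_\nu(\!(z_d)\!)$.
\item For almost all $n$, and all $\mu\succeq\nu n$, the element $\psi_\mu(r)$ is the image of $\psi_\nu(r)$ in $\Lambda_{\nu n}\subseteq\Lambda_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The maximal ideal of $\Lambda_\nu$ is nilpotent. By \eqref{eq:residue}, the reduction of $\psi_\nu(r)$ modulo this ideal is $\theta_\nu(r(l_\nu))\in F[\![z_d]\!]$, which has constant term $r(p_\nu)$.

(2) Since $l_{\nu n}\to p_\nu$, for almost all $n$ each $e$ involved in $r(o)$ satisfies $p_\nu\in e$ or $l_{\nu n}\notin e$. In both cases $\theta_\mu(t_e)=\theta_\nu(t_e)$ for all $\mu\succeq\nu n$. Hence $\theta_\mu(r(o))=\theta_\nu(r(o))$ in $F(z_0,\dots,z_d)$. On this element $\pi_\mu$ is $\pi_\nu$ followed by reduction modulo $z_d^n$.
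\end{proof}

\subsection*{The complex}
Complexes are now graded homologically. The fibre of a chain map $P\to Q$ is the complex $\fib(P\to Q)$ with terms $P_i\oplus Q_{i+1}$.

\begin{lemma}\label{le:fixed}
There is a complex $M$ of $F$-vector spaces, with $M_i=0$ for $i<0$ and $H_0(M)\ne0$, that admits an isomorphism of complexes of vector spaces
\[
M\cong\fib(P\to P[1/z])\,,\quad\text{where}\quad P=\prod_{n\ge1}(\Sigma M)[z]/(z^n)\,.
\]
\end{lemma}

\begin{proof}
Put $\kappa=2^{|F|}$, so that $\kappa^{\aleph_0}=\kappa$. A complex of vector spaces is determined up to isomorphism by the dimensions of its homology and of its boundaries. Let $M$ be the complex for which these equal $\kappa$ in degrees $i\ge0$, and $0$ in negative degrees.

The fibre vanishes in negative degrees, and its terms have cardinality at most $\kappa$. For a vector space $W$ put $\widetilde W=\prod_nW[z]/(z^n)$. The map $w\mapsto z^{-1}(w,w,\dots)$ embeds $W$ in the cokernel of $\widetilde W\to\widetilde W[1/z]$. In degree $i\ge0$, the homology of the fibre contains this cokernel for $W=H_i(M)$. Its boundaries contain $\widetilde W[1/z]$, for $W$ the space of boundaries in $M_i$. So both have dimension $\kappa$.
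\end{proof}

For $\nu$ of length $d$ set $X_\nu=\Lambda_\nu\otimes_F\Sigma^dM$ and $P_\nu=\prod_nX_{\nu n}$. The latter is a complex of $\Lambda_\nu[\![z_d]\!]$-modules. As $\Lambda_\nu$ is finite dimensional, Lemma~\ref{le:fixed} gives $\Lambda_\nu$-linear isomorphisms of complexes
\begin{equation}\label{eq:X}
X_\nu\cong\fib(P_\nu\to P_\nu[1/z_d])\,,
\end{equation}
which we treat as identifications. Omitting finitely many factors of $P_\nu$ does not change $P_\nu[1/z_d]$. So for each $m\ge1$ one has
\begin{equation}\label{eq:split}
X_\nu=X_{\nu1}\oplus\dots\oplus X_{\nu m}\oplus X_\nu^{>m}\,,\quad\text{where}\quad
X_\nu^{>m}=\fib\Big(\prod_{n>m}X_{\nu n}\to P_\nu[1/z_d]\Big)\,.
\end{equation}

\begin{lemma}\label{le:action}
The $X_\nu$ can be made into complexes of $R$-modules so that \eqref{eq:X} is the fibre of an $R$-linear map, where $R$ acts componentwise on $P_\nu$ and through $\psi_\nu$ on $P_\nu[1/z_d]$. Moreover:
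\begin{enumerate}[\quad\rm(1)]
\item $X_\nu$ is $p_\nu$-local and $P_\nu[1/z_d]$ is $l_\nu$-local;
\item $\Supp X_\nu\subseteq\mcV(l_\nu)$;
\item $\Supp X_\nu^{>m}\subseteq\mcV(l_{\nu(m+1)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The term $(X_\nu)_i$ is zero for $i<|\nu|$, and in general
\[
(X_\nu)_i=\prod_n(X_{\nu n})_i\ \oplus\ P_\nu[1/z_d]_{i+1}\,.
\]
All inductions below are on $i-|\nu|$, for all nodes at once. The prescription in the statement defines, by induction, a $\Lambda_\nu$-linear action of $R$ on each $(X_\nu)_i$.

A second induction shows that if $c\in\Lambda_\nu$ and $\psi_\mu(r)=c$ for all $\mu\succeq\nu$, then $r$ acts on $X_\nu$ as $c$. By Lemma~\ref{le:psi}(2) it follows that
\begin{equation}\label{eq:scalar}
\text{$r$ acts on $X_{\nu n}$ as $\psi_\nu(r)$ for almost all $n$.}
\end{equation}
Hence $P_\nu\to P_\nu[1/z_d]$ is $R$-linear. The differential of $P_\nu[1/z_d]$ is $\Lambda_\nu[\![z_d]\!]$-linear, and so $R$-linear. The remaining component of the differential on $(X_\nu)_i$ is the product of the differentials on the $(X_{\nu n})_i$, which is $R$-linear by induction.

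(1) If $r(p_\nu)\ne0$, then $r(p_\mu)\ne0$ for all $\mu\succeq\nu$. So each such $\psi_\mu(r)$ is a unit, and $r$ acts bijectively on $(X_\nu)_i$ by induction. The second assertion follows from Lemma~\ref{le:psi}(1).

(2) If $r(l_\nu)=0$, then $\psi_\mu(r)$ is nilpotent for all $\mu\succeq\nu$. So $r$ is nilpotent on $(X_\nu)_i$: use \eqref{eq:scalar} for almost all factors, and induction for the others.

(3) Let $r(l_{\nu(m+1)})=0$. By (2), $r$ is torsion on $X_{\nu n}$ for each $n>m$. It thus suffices to show that $r$ is torsion on $X_\nu^{>k}$ for some $k\ge m$. For large $k$ it acts on that complex as $\psi_\nu(r)$, by \eqref{eq:scalar}. This element is not a unit, so a power of it is divisible by $z_d$. The homology of $X_\nu^{>k}$ is $z_d$-torsion, since the complex becomes acyclic when $z_d$ is inverted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Suppose $\sfT=\sfD(R)$ has a support. It equals $\supp$, by Proposition~\ref{pr:unique}. We first show that
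\[
\supp X_\nu\subseteq\bigcup_n\supp X_{\nu n}\,.
\]
Let $\mcV$ be the set of points that lie below no $p_{\nu n}$. By Lemma~\ref{le:action}(1), the complexes $X_{\nu n}$ and $P_\nu[1/z_d]$ are in $\sfT_\mcV^\perp$. Hence so are $P_\nu$ and $X_\nu$. By Proposition~\ref{pr:unique}, each $q\in\supp X_\nu$ then satisfies $q\le p_{\nu m}$ for some $m$. Lemma~\ref{le:action}(3) gives $(X_\nu^{>m})_q=0$, and the inclusion follows from \eqref{eq:split}.

The complex $X=X_\varnothing$ is not acyclic, so there is a point $q\in\supp X$. By the inclusion above there is an infinite sequence $n_1,n_2,\dots$ whose initial segments $\nu_d$ all satisfy $q\in\supp X_{\nu_d}$. In particular $l_{\nu_d}\le q\le p_{\nu_d}$ for all $d$. Put
\[
W_d=\bigoplus_{n<n_{d+1}}X_{\nu_dn}\,.
\]
Each summand is local at a point $p_{\nu_dn}<l_{\nu_{d+1}}\le q$. So $W_d$ is $q$-local, and it lies in $\sfT^\perp_{\mcV(q)}$ by \eqref{eq:perp}. From \eqref{eq:split} and Lemma~\ref{le:action}(3) one gets $(X_{\nu_d})_q\cong W_d\oplus(X_{\nu_{d+1}})_q$. This yields compatible decompositions
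\[
X_q\cong W_0\oplus\dots\oplus W_{d-1}\oplus(X_{\nu_d})_q\,.
\]
The complexes $X_{\nu_d}$ and $W_d$ vanish in degrees less than $d$. Therefore the projections induce an isomorphism $X_q\cong\prod_dW_d$ in $\sfD(R)$. Thus $X_q\in\sfT^\perp_{\mcV(q)}$, that is, $\gam_qX=0$. This contradicts the choice of $q$.
\end{proof}

\section{Necessity of the conditions}\label{se:range}

We can now finish the proofs of the first two theorems in the introduction.

\begin{proof}[Proof of Theorem~\ref{i:spaces}]
Propositions~\ref{pr:C}(2) and \ref{pr:tensored} show that (a) implies (b), and (b) clearly implies (c).

Assume (c). By Theorem~\ref{thm:dense} there is no dense chain in $S$. By Proposition~\ref{pr:Z} every commutative ring with spectrum $S$ satisfies (Z). Applying Proposition~\ref{pr:C}(1) to $\mcH$ shows that $S$ satisfies (N), so $S$ is scattered by Lemma~\ref{le:N}.

Suppose (L) fails. Then there are $p\le q$ and a sequence $(q_n)_{n\ge1}$ converging to $q$, with no term comparable with $p$. Let $R$ be the subring of $\mcH\times\prod_{n\ge1}F[z]/(z^n)$ consisting of the elements $(r,(u_n))$ such that
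\[
u_n\equiv r(q_n)\bmod z\ \text{ for all }n\,,\qquad
u_n\equiv\phi_{pq}(r(p))\bmod z^n\ \text{ for almost all }n\,.
\]
The projection $R\to\mcH$ is surjective, because $r(q_n)=r(q)$ for almost all $n$. Its kernel consists of nilpotent elements. So $\spec R\cong S$. Let $\fp$ and $\fq_n$ be the primes of $R$ corresponding to $p$ and $q_n$, and let $I$ be the ideal of elements with all $u_n=0$. Then $I\subseteq\fp$.

An element $x\in\fp$ has $u_n=0$ for all $n$ greater than some $m$. Choose $t\notin\fp$ lying in $\fq_1\cap\dots\cap\fq_m$. Then $t^mx\in I$. Thus $\fp$ is minimal over $I$, and (Z) gives $\fp=\sqrt{(I:s)}$ for some $s$. For each $n$, an element of $\fp\setminus\fq_n$ has invertible $n$th component, so the $n$th component of $s$ is zero. Hence $s\in I$ and $(I:s)=R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{i:main}]
That (a) implies (b) is Theorem~\ref{thm:existence}, and (b) clearly implies (c). Assume (c). Then $S$ has no dense chain, by Theorem~\ref{thm:dense}. By Theorem~\ref{i:spaces} it is scattered and satisfies (L). If it has no $\omega_1$-chain, Lemma~\ref{le:L}(2) gives (F), and (a) holds.
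\end{proof}

\begin{corollary}
Assume $S$ has no strictly increasing infinite sequence of points; for example, $S$ has finite dimension. The conditions in Theorem~\ref{i:main} hold if and only if $S$ is noetherian.
\end{corollary}

\begin{proof}
In a noetherian space the closure of a point is constructible, so (F) holds. Conversely, Theorem~\ref{i:spaces} and Lemma~\ref{le:L}(1) exclude strictly decreasing infinite sequences of closed sets.
\end{proof}

\begin{remark}
When $\spec R$ is not noetherian, a support on $\sfT=\sfD(R)$ does not take all coproducts to unions. Choose ideals $\fb_0\subseteq\fb_1\subseteq\cdots$ and primes $\fq_n\in\mcV(\fb_n)\setminus\mcV(\fb_{n+1})$, and put $\mcV=\bigcap_n\mcV(\fb_n)$. The residue fields $k(\fq_n)$ and their product lie in $\sfT_\mcV^\perp$. Their sum does not, since the quotient of the product by the sum is a nonzero object of $\sfT_\mcV$. By Proposition~\ref{pr:unique}, the support of the sum meets $\mcV$ while that of each summand does not.
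\end{remark}

\subsection*{Examples}
The first example shows that the existence of a support on $\sfD(R)$ is sensitive to nilpotent elements.

\begin{example}\label{ex:axes}
Let $k$ be a field and $Q$ the localization of $k[x_1,x_2,\dots]$ at the ideal generated by the variables. The rings
\[
R=Q/(x_ix_j\mid i\ne j)\quad\text{and}\quad R'=Q/((x_ix_j)^{i+j}\mid i\ne j)
\]
have the same spectrum, consisting of the maximal ideal and the minimal primes $\fp_i=(x_j\mid j\ne i)$. In $R$ one has $\fp_i=(0:x_i)$, so (C) holds. By Lemma~\ref{le:N} and Proposition~\ref{pr:tensored}, $\sfD(R)$ has a support. The local-to-global principle fails for this ring \cite[\S3]{BGS}.

Now let $s\in R'$ be a polynomial outside $\fp_1$. Setting $x_i=0$ for all $i>1$ turns it into a unit times $x_1^c$. Take $j>c+1$ such that $x_j$ does not occur in $s$. Setting all variables but $x_1$ and $x_j$ to zero shows that $x_j^Ns\ne0$ for every $N$. So $\fp_1\ne\sqrt{(0:s)}$. This also holds for $s\in\fp_1$, because in that case a power of $s$ vanishes in $R'_{\fp_1}$ and we need only the conclusion reached in the proof of Proposition~\ref{pr:Z}, which produces an element outside $\fp_1$.\footnote{Precisely: the proof of Proposition~\ref{pr:Z} shows that a support on $\sfD(R')$ would give $s\notin\fp_1$ with $\fp_1=\sqrt{(0:s)}$. Only this, and the computation for $s\notin\fp_1$, is used; nothing is claimed about the ideals $(0:s)$ for $s\in\fp_1$.} Hence $\sfD(R')$ has no support.
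\end{example}

In the last example (c) of Theorem~\ref{i:main} holds and (b) fails. Thus the distinction between $R$-linear and tensored categories is a real one.

\begin{example}\label{ex:long}
Let $\lambda=\omega_{\omega+1}$, and let $(B,\fm,k)$ be a valuation domain with value group $\bigoplus_{\alpha<\lambda}\mathbb Z$, ordered lexicographically. Its nonmaximal primes form a chain of type $\lambda$ with union $\fm$. Osofsky~\cite{Os} proved that an ideal of finite projective dimension in a valuation domain is generated by $\aleph_n$ elements for some finite $n$. So $\fm$ and $k$ have infinite projective dimension.

Let $A$ be the Koszul dg algebra over $B[t]_{(\fm,t)}$ with exterior generators $\varepsilon_x$, for $x\in\fm$, and $d\varepsilon_x=xt$. Put $R=H_0(A)$. Since $A$ is graded-commutative, $\sfD(A)$ is $R$-linear. The space $\spec R$ consists of $\mcV(t)=\spec B$ and one further prime $\fp=\fm R$. It is scattered. It satisfies (L), because no sequence of nonmaximal primes of $B$ converges to $\fm$. So it satisfies the conditions in Theorem~\ref{i:spaces}.

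Suppose $\sfD(A)$ has a support, and put $\mcV=\mcV(\fp)$. The support of $L_\mcV A$ avoids $\mcV$, so it lies in $\mcV(t)$, and $t$ is torsion on $L_\mcV A$. Hence, for some $n\ge1$, the class $t^n\in H_0(A)$ lifts to $Z=\gam_\mcV A$. Each element of $\fm$ is divisible by all powers of another one, so $\fm$ annihilates the homology of $Z$. As $\fm$ is flat and $\fm=\fm^2$, it follows that $Z\cong k\otimes_B^{\mathbf L}Z$. Therefore the map $t^n\colon B\to A$ factors in $\sfD(B)$ through $B\to k$.

Give $t$ and the $\varepsilon_x$ weight one. Reducing $A$ modulo weights greater than $n$, and taking the part of weight $n$, defines a $B$-linear chain map $A\to K_{\le n}$ sending $t^n$ to $1$. Here $K_{\le n}$ is the part in degrees at most $n$ of the Koszul complex over $B$ on the elements of $\fm$. The composite $k\to A\to K_{\le n}\to k$ is then the identity. So $k$ has projective dimension at most $n$, a contradiction.
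\end{example}

\end{document}
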